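\documentclass{article}
\usepackage[textwidth=152mm]{geometry}
\usepackage{amssymb,mathtools,bm,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathrm E}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\allowdisplaybreaks

\title{The Competitive Ratio of Stochastic Online Scheduling\\ on Identical Machines Is $\Theta(\sqrt\Delta)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In stochastic online scheduling, jobs are revealed over time together with the distributions of their processing times. For minimizing the expected total weighted completion time non-preemptively on identical machines, the best known competitive ratio is Schulz's $2+\Delta$, where $\Delta$ bounds the squared coefficients of variation. J\"ager asked whether a constant ratio is possible with unlimited computation time. We answer this in the negative and determine the optimal ratio up to a constant factor. We give an efficient deterministic policy that is $(6+6\sqrt{1+\Delta})$-competitive without knowing $\Delta$, and we show that no randomized online policy beats $\frac1{10}\sqrt{1+\Delta}$ on $m\ge27\ln(1+\Delta)$ machines. A constant ratio remains impossible if the online policy gets any constant factor more machines. It is also impossible for every fixed $m\ge2$, where the optimal ratio turns out to be polylogarithmic in $\Delta$.
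\end{abstract}

\section{Introduction}

We study the non-preemptive scheduling of $n$ jobs with random processing times on $m$ identical machines. Job~$j$ has a weight $w_j>0$, a release date $r_j\ge0$, and a processing time $\bm p_j\ge0$ with mean $\bar p_j\in(0,\infty)$. The processing times are independent. A \emph{scheduling policy}~\cite{MRW84} knows their distributions but observes $\bm p_j$ only by processing~$j$. In particular, the start time~$\bm S_j$ of a job is independent of $\bm p_j$. The objective is to minimize $\E[\sum_jw_j\bm C_j]$, where $\bm C_j=\bm S_j+\bm p_j$. As in \cite{Hwa26,MPUZ26}, a job whose length turns out to be zero needs an idle machine and frees it at once, and the policy may then take its next decision at the same instant.

An \emph{online policy} learns of job~$j$, its weight, and its distribution only at time~$r_j$. It may keep jobs in a central queue, leave machines idle, and use randomization. It is \emph{$\rho$-competitive} if on every instance its expected cost is at most $\rho\cdot\OPT$. Here $\OPT$ is the infimum of the expected cost over all scheduling policies that know the instance, but not the realized processing times, from the start.

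Guarantees in this model are usually stated in terms of a number $\Delta$ with $\mathrm{Var}[\bm p_j]\le\Delta\bar p_j^2$ for all~$j$. Let $\rho(m,\Delta)$ be the infimum of the competitive ratios of randomized online policies on such instances with $m$ machines. J\"ager~\cite{Jae23} observed that $\rho(1,\Delta)\le2$ for all $\Delta$. He closed his paper by asking whether some online policy, given unlimited computation time, has a constant competitive ratio on parallel machines as well.

\subsection{Related work}

\paragraph{Stochastic scheduling}
M\"ohring, Schulz, and Uetz~\cite{MSU99} gave the first approximate policies, with and without release dates. Their guarantees are linear in $\Delta$. Without release dates, the bound for list scheduling by $w_j/\bar p_j$ (WSEPT) was improved by J\"ager and Skutella~\cite{JS18}, and very recently to $O(\sqrt\Delta)$ by von Aspern, Schulz, and Vairo~\cite{vASV26}. Policies that fix the assignment of jobs to machines in advance lose a factor $\Omega(\Delta)$~\cite{SSU16}, and index policies lose $\Omega(\Delta^{1/4})$~\cite{EFMM19}.

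For unit weights and no release dates there are guarantees independent of $\Delta$. Im, Moseley, and Pruhs~\cite{IMP15} obtained $O(\log^2n+m\log n)$. Work on Bernoulli jobs~\cite{GMZ23,AHSU25} has led to a quasi-polynomial approximation scheme by Hwang~\cite{Hwa26}, who also showed that fixed lists lose a factor $\Omega(\log n)$ on two machines. Computing the optimal cost is \#P-hard~\cite{MPUZ26}.

\paragraph{Stochastic online scheduling}
The model is due to Megow, Uetz, and Vredeveld~\cite{MUV06}. The best known policies for identical machines are those of Schulz~\cite{Sch08}. His randomized policy is $(2+\Delta)$-competitive, and his deterministic policy has a somewhat larger linear bound. For unrelated machines, Gupta, Moseley, Uetz, and Xie~\cite{GMUX20} and J\"ager~\cite{Jae23} obtained ratios linear in $\Delta$. To our knowledge, the only lower bounds on $\rho(m,\Delta)$ so far are constants inherited from deterministic online scheduling; see, e.g., \cite{SV02}.

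\subsection{Results and methodology}

Our main result is that
\[
 \tfrac1{10}\min\bigl\{\sqrt{1+\Delta},\ \e^{m/54}\bigr\}\ \le\ \rho(m,\Delta)\ \le\ 6+6\sqrt{1+\Delta}.
\]
Hence the optimal competitive ratio for identical machines is $\Theta(\sqrt{1+\Delta})$. The upper bound is attained by an efficient deterministic policy that does not know $\Delta$, and it improves on Schulz's bound for all $\Delta\ge45$. The lower bound holds for randomized policies that know $\Delta$ and have unlimited computation time. It remains polynomial in $\Delta$ if the online policy has any constant factor more machines than the optimum.

We also show that a polynomial lower bound needs $\Omega(\log\Delta)$ machines, whereas two machines already rule out a constant ratio. So the answer to J\"ager's question is negative for every $m\ge2$. Table~\ref{tab:results} collects the bounds.

\begin{table}[ht]
\centering
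\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
machines & lower bound & upper bound\\ \hline
$m=1$ & $\e/(\e-1)$ \cite{SV02} & $2$ \cite{Sch08,Jae23}\\
fixed $m\ge2$ & $\Omega_m\bigl((\log\Delta/\log\log\Delta)^{1/(m+1)}\bigr)$ (Thm.~\ref{thm:fixedlower}) & $2^{O(m)}\log(2+\Delta)$ (Thm.~\ref{thm:few})\\
$m\ge27\ln(1+\Delta)$ & $\frac1{10}\sqrt{1+\Delta}$ (Thm.~\ref{thm:manylower}) & $6+6\sqrt{1+\Delta}$ (Thm.~\ref{thm:main})\\ \hline
\end{tabular}
\caption{Bounds on $\rho(m,\Delta)$.}\label{tab:results}
\end{table}

The square root has a simple source. A large batch of jobs of mean~$1$ can be started almost instantly and yet block most machines until time $\Delta$. An online policy that starts the batch at time~$t$ loses a factor~$t$ if nothing else arrives. It loses a factor $\Delta/t$ if a more important batch arrives just afterwards.

To match this bound, a policy must start jobs long before their expected work could be completed, while leaving room for unknown future jobs. Like Schulz's policies, ours feeds a FIFO queue from a deterministic process. This process has two ingredients. First, a job is ranked by its weight divided by its mean \emph{truncated} at a job-specific horizon. The horizon is the waiting time that the job can afford anyway. Second, a \emph{gate} limits the total truncated mean and the sum of the squared means of the admitted jobs. The gate ensures that jobs admitted by time~$t$ leave a backlog of order $\sqrt\Delta\,t$ per machine, in the quadratic mean. The truncation ensures that later jobs can pay for this backlog, even when it is concentrated on a few machines.

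Truncated means are a standard tool in stochastic optimization; see, e.g., \cite{DGV08,IMP15}. Our analysis uses the water-filling inequality of \cite{vASV26}, and it decomposes the job set in a way that resembles the canonical sets of Goemans~\cite{Goe97}.

\subsection{Outline}

Section~\ref{sec:trunc} contains lower bounds on the cost of arbitrary policies. In Section~\ref{sec:policy} we present and analyze the main policy, and in Section~\ref{sec:lower} we prove the lower bounds on $\rho(m,\Delta)$. Section~\ref{sec:few} treats the case of few machines, and Section~\ref{sec:conclusion} lists open questions. Two technical proofs are deferred to Appendix~\ref{apx}.

\section{Truncated processing times}\label{sec:trunc}

For a job~$j$, a set $A\subseteq[n]$, and $x>0$ let
\[
 \bar p_j(x)\coloneqq\E[\min\{\bm p_j,x\}],\qquad \bm T_A(x)\coloneqq\sum_{j\in A}\min\{\bm p_j,x\}.
\]
The function $\bar p_j(x)$ is non-decreasing, and $\bar p_j(x)/x$ is non-increasing. We write $y^+\coloneqq\max\{y,0\}$.

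The first inequality of the next lemma is the stochastic water-filling inequality of \cite{vASV26}, written as an integral. The second is a version of the inequality of \cite{MSU99} for truncated processing times. We include the short proofs.

\begin{lemma}\label{lem:lb}
Let $\Pi$ be a scheduling policy, let $A\subseteq[n]$, and let $h_j>0$ for $j\in A$. Then
\begin{align}
 \int_0^\infty\E\bigl[(\bm T_A(x)-mx)^+\bigr]\dif x&\le\sum_{j\in A}\bar p_j\,\E[\bm S_j^\Pi],\label{eq:water}\\
 \frac1m\Bigl(\sum_{j\in A}\bar p_j(h_j)\Bigr)^2&\le\sum_{j\in A}\bar p_j(h_j)\bigl(2\E[\bm S_j^\Pi]+h_j\bigr).\label{eq:msu}
\end{align}
\end{lemma}
\begin{proof}
Fix a realization, and let $A_i$ be the set of jobs from $A$ on machine~$i$. These jobs do not overlap, so for any numbers $0\le x_j\le\bm p_j$,
\begin{equation}\label{eq:machine}
 \Bigl(\sum_{j\in A_i}x_j\Bigr)^2-\sum_{j\in A_i}x_j^2\le2\sum_{j\in A_i}x_j\bm S_j^\Pi.
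\end{equation}
Let $P_i\coloneqq\sum_{j\in A_i}\bm p_j$. We have $\bm T_{A_i}(x)\ge x$ for $x\le P_i$ and $\bm T_{A_i}(x)\le x$ for $x\ge P_i$. Therefore, by \eqref{eq:machine} with $x_j=\bm p_j$,
\[
 \int_0^\infty(\bm T_{A_i}(x)-x)^+\dif x=\sum_{j\in A_i}\Bigl(\bm p_jP_i-\frac{\bm p_j^2}2\Bigr)-\frac{P_i^2}2=\frac12\Bigl(P_i^2-\sum_{j\in A_i}\bm p_j^2\Bigr)\le\sum_{j\in A_i}\bm p_j\bm S_j^\Pi.
\]
Sum over the machines, use that the positive part is subadditive, and take expectations. Since $\bm p_j$ and $\bm S_j^\Pi$ are independent, this gives \eqref{eq:water}.

Now let $x_j=\min\{\bm p_j,h_j\}$, so that $x_j^2\le h_jx_j$. Summing \eqref{eq:machine} over the machines and applying the Cauchy--Schwarz inequality gives $\frac1m(\sum_{j\in A}x_j)^2\le\sum_{j\in A}x_j(2\bm S_j^\Pi+h_j)$. Taking expectations and using Jensen's inequality yields \eqref{eq:msu}.
\end{proof}

\begin{lemma}\label{lem:trunc}
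If $\E[\bm p_j^2]<\infty$, then for all $x>0$,
\[
 \bar p_j\le\Bigl(1+\frac{\E[\bm p_j^2]}{x\,\bar p_j}\Bigr)\cdot\bar p_j(x).
\]
\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality and $\frac{p}{p+x}\le\frac{\min\{p,x\}}x$,
\[
 \bar p_j^2\le\E\Bigl[\frac{\bm p_j}{\bm p_j+x}\Bigr]\cdot\E\bigl[\bm p_j(\bm p_j+x)\bigr]\le\frac{\bar p_j(x)}x\cdot\bigl(\E[\bm p_j^2]+x\bar p_j\bigr).\qedhere
\]
\end{proof}

Both online policies in this paper have the following form. Each job~$j$ is \emph{admitted} to a FIFO queue at a time $a_j\ge r_j$ that does not depend on the realized processing times. Whenever a machine is idle and the queue is not empty, the first job of the queue is started. Consequently:
\begin{equation}\label{eq:busy}
 \text{throughout $[a_j,\bm S_j)$, all machines process jobs that were admitted before $j$.}
\end{equation}

\section{Gated truncated list scheduling}\label{sec:policy}

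Let $D\coloneqq\sqrt{1+\Delta}$, so that $\E[\bm p_j^2]\le D^2\bar p_j^2$ for all $j$. When job~$j$ is released, we compute
\[
 D_j\coloneqq\max_{i:\,r_i\le r_j}\frac{\sqrt{\E[\bm p_i^2]}}{\bar p_i},\qquad h_j\coloneqq D_j\cdot(r_j+\bar p_j),\qquad\hat p_j\coloneqq\bar p_j(h_j).
\]
We call $h_j$ the \emph{horizon} of $j$. Since $D_j\le D$ and $h_j\ge D_j\bar p_j$, Lemma~\ref{lem:trunc} gives
\begin{equation}\label{eq:distortion}
 \bar p_j\le(1+D)\,\hat p_j.
\end{equation}
The \emph{priority} of $j$ is $w_j/\hat p_j$, with ties broken by order of arrival. For the analysis we number the jobs by decreasing priority. For a set $A$ of jobs let $\hat p(A)\coloneqq\sum_{i\in A}\hat p_i$ and
\[
 \theta(A)\coloneqq\max\biggl\{\frac{\hat p(A)}m,\ \Bigl(\frac1m\sum_{i\in A}\bar p_i^2\Bigr)^{1/2}\biggr\}.
\]
The function $\theta$ is monotone and subadditive.

A job is \emph{waiting} if it has been released but not admitted. The \emph{gated truncated list scheduling} (GTLS) policy applies the following rule at every time~$t$, after registering the jobs released at~$t$, and as often as possible.
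\begin{quote}
Let $A$ be the set of all jobs admitted so far, and let $j$ be the waiting job of highest priority. If $\theta(A\cup\{j\})\le t$, admit $j$.
\end{quote}
The policy is deterministic and online, and it does not use $\Delta$. It needs the first two moments and one truncated mean of each job. Beyond that, it performs $O(n\log n)$ arithmetic operations, including square roots.

\begin{theorem}\label{thm:main}
For every number of machines, the GTLS policy is $(6+6\sqrt{1+\Delta})$-competitive on instances with squared coefficients of variation at most $\Delta$.
\end{theorem}

Fix $k\in[n]$, and list all jobs in the order of their admission. A \emph{block} is a maximal run of consecutive entries of this list that belong to $[k]$. The blocks partition $[k]$. For the next two lemmas, fix a block~$B$. Let $Z$ be the set of all jobs admitted before~$B$, let $\tau$ be the admission time of the last of them, and let
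\[
 h\coloneqq\tau\cdot\max_{i\in Z}\frac{\sqrt{\E[\bm p_i^2]}}{\bar p_i}.
\]
If $Z=\emptyset$, we set $\tau\coloneqq h\coloneqq0$. Otherwise $h>0$, because $\tau\ge\theta(Z)>0$.

\begin{lemma}\label{lem:block}
\begin{enumerate}
 \item Every $j\in B$ satisfies $\tau\le r_j$ and $h\le h_j$.
 \item Every $j\in B$ satisfies $a_j\le r_j+\theta(B)$.
 \item We have $\sum_{i\in Z}\bar p_i\le(1+D)\,m\tau$ and $\sum_{i\in Z}\E[\bm p_i^2]\le mh^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The admission rule ensures $\theta(Z)\le\tau$. Together with \eqref{eq:distortion} and the definition of $h$, this gives the third statement.

The first statement is trivial if $Z=\emptyset$. Otherwise, the last job of $Z$ is not in $[k]$, so no job of $[k]$ was waiting when it was admitted. Hence every $j\in B$ is released after~$\tau$. All jobs of $Z$ are released by time $\tau$, so they enter the maximum that defines $D_j$. Thus $h_j\ge D_j\tau\ge h$.

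For the second statement, suppose that $j$ is still waiting after all admissions at time $t\coloneqq r_j+\theta(B)$. The set $A$ of admitted jobs then satisfies $Z\subseteq A\subseteq Z\cup B$. The waiting job~$i$ of highest priority is admitted no later than $j$, so $i\in B$. But then
\[
 \theta(A\cup\{i\})\le\theta(Z)+\theta(B)\le\tau+\theta(B)\le t,
\]
and $i$ would have been admitted, a contradiction.
\end{proof}

The next lemma is the core of the analysis. It bounds the time spent in the queue by the left-hand side of \eqref{eq:water}, plus terms that each job can pay from its own release date and horizon.

\begin{lemma}\label{lem:queue}
The start times under the GTLS policy satisfy
\[
 \sum_{j\in B}\hat p_j\,\E[\bm S_j]\le\sum_{j\in B}\hat p_j\Bigl(a_j+(1+D)\tau+\frac52h_j\Bigr)+\frac32\int_0^\infty\E\bigl[(\bm T_B(x)-mx)^+\bigr]\dif x.
\]
\end{lemma}
\begin{proof}
For $j\in B$ let $\bm u_j\coloneqq a_j+\frac1m\sum_{i\in Z}\bm p_i$, and let $B(j)$ be the set of jobs of $B$ admitted before~$j$. By Lemma~\ref{lem:block},
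\begin{equation}\label{eq:u}
 \E[\bm u_j]\le a_j+(1+D)\tau.
\end{equation}
All jobs of $Z$ are admitted by time $\tau\le a_j$. By \eqref{eq:busy}, they have all started by time $\bm u_j$.

Let $x>0$, and suppose that $\bm S_j>\bm u_j+\frac32x$. By \eqref{eq:busy}, all machines process jobs of $Z\cup B(j)$ throughout the interval $[\bm u_j+\frac12x,\bm u_j+\frac32x]$. The jobs of $B(j)$ receive at most $\bm T_{B(j)}(x)$ units of processing in this interval, and the jobs of $Z$ receive at most
\[
 \bm R(x)\coloneqq\sum_{i\in Z}\min\bigl\{(\bm p_i-x/2)^+,\,x\bigr\}.
\]
So the event $\mathcal E_j(x)\coloneqq\{\bm T_{B(j)}(x)+\bm R(x)\ge mx\}$ occurs. It follows that
\begin{equation}\label{eq:start}
 \E[\bm S_j]\le\E[\bm u_j]+\frac32h_j+\frac32\int_{h_j}^\infty\Pr[\mathcal E_j(x)]\dif x.
\end{equation}
The event $\mathcal E_j(x)$ is independent of $\bm p_j$, and $\hat p_j\le\bar p_j(x)$ for $x\ge h_j$. Since $h\le h_j$, we obtain
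\begin{equation}\label{eq:swap}
 \sum_{j\in B}\hat p_j\int_{h_j}^\infty\Pr[\mathcal E_j(x)]\dif x\le\int_h^\infty\E[\bm Y(x)]\dif x,
 \quad\text{where}\quad \bm Y(x)\coloneqq\sum_{j\in B}\min\{\bm p_j,x\}\,\mathbf 1_{\mathcal E_j(x)}.
\end{equation}

Fix a realization and $x$, and abbreviate $T=\bm T_B(x)$, $R=\bm R(x)$, and $M=mx$. We claim that
\begin{equation}\label{eq:share}
 \bm Y(x)\le(T-M)^++\frac{TR}M.
\end{equation}
The jobs for which $\mathcal E_j(x)$ occurs form a final segment of $B$. If it is empty, there is nothing to show. Otherwise, let $j$ be its first job. Then $\bm Y(x)=T-\bm T_{B(j)}(x)\le\min\{T,\,T+R-M\}$. There are three cases.
\begin{itemize}
 \item If $T\ge M$, then $T+R-M\le(T-M)+TR/M$.
 \item If $R\ge M$, then $T\le TR/M$.
 \item Otherwise $(M-T)(M-R)>0$, which means that $T+R-M<TR/M$.
\end{itemize}
This proves \eqref{eq:share}.

The last term of \eqref{eq:share} vanishes if $Z=\emptyset$, so assume that $h>0$. For $x\ge h$ and $j\in B$ we have $\bar p_j(x)/x\le\bar p_j(h)/h\le\hat p_j/h$. Moreover, $\bm T_B(x)$ and $\bm R(x)$ are independent, and $\int_0^\infty\min\{(p-x/2)^+,x\}\dif x=\frac23p^2$ for all $p\ge0$. By Lemma~\ref{lem:block},
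\begin{equation}\label{eq:backlog}
 \int_h^\infty\frac{\E[\bm T_B(x)\bm R(x)]}{mx}\dif x\le\frac{\hat p(B)}{mh}\cdot\frac23\sum_{i\in Z}\E[\bm p_i^2]\le\frac23\,h\,\hat p(B)\le\frac23\sum_{j\in B}\hat p_jh_j.
\end{equation}
Multiply \eqref{eq:start} by $\hat p_j$, sum over $j\in B$, and insert \eqref{eq:u} and \eqref{eq:swap}--\eqref{eq:backlog}. This yields the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Pi$ be any scheduling policy. For a block $B$ let $\Lambda\coloneqq\sum_{j\in B}\hat p_j\E[\bm C_j^\Pi]$. Since $\E[\bm C_j^\Pi]\ge r_j+\bar p_j$ and $\tau\le r_j$,
\[
 \sum_{j\in B}\hat p_j(r_j+\bar p_j)\le\Lambda,\qquad\tau\,\hat p(B)\le\Lambda,\qquad\sum_{j\in B}\hat p_jh_j\le D\Lambda.
\]
By \eqref{eq:water} and \eqref{eq:distortion}, the integral in Lemma~\ref{lem:queue} is at most $(1+D)\Lambda$. By \eqref{eq:msu} and \eqref{eq:distortion},
\[
 \frac{\hat p(B)^2}m\le(2+D)\Lambda\qquad\text{and}\qquad\sum_{j\in B}\bar p_j^2\le(1+D)\sum_{j\in B}\hat p_j\bar p_j\le(1+D)\Lambda.
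\]
Therefore,
\[
 \hat p(B)\,\theta(B)=\max\biggl\{\frac{\hat p(B)^2}m,\ \Bigl(\frac{\hat p(B)^2}m\sum_{j\in B}\bar p_j^2\Bigr)^{1/2}\biggr\}\le(2+D)\Lambda.
\]
Lemma~\ref{lem:queue} and the bound $a_j\le r_j+\theta(B)$ now give
\[
 \sum_{j\in B}\hat p_j\E[\bm C_j]\le\Bigl(1+(2+D)+(1+D)+\frac52D+\frac32(1+D)\Bigr)\Lambda\le(6+6D)\Lambda.
\]
Summing over the blocks, we get for every $k\in[n]$
\[
 \sum_{j=1}^k\hat p_j\E[\bm C_j]\le(6+6D)\sum_{j=1}^k\hat p_j\E[\bm C_j^\Pi].
\]
Multiply this by $w_k/\hat p_k-w_{k+1}/\hat p_{k+1}\ge0$, with $w_{n+1}/\hat p_{n+1}\coloneqq0$, and sum over $k$. The result is $\sum_jw_j\E[\bm C_j]\le(6+6D)\sum_jw_j\E[\bm C_j^\Pi]$.
\end{proof}

\section{Lower bounds for online policies}\label{sec:lower}

The results of this section hold for randomized online policies that know $\Delta$ and have unlimited computation time. We call a job \emph{long} in a realization if its processing time is not zero.

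\subsection{Many machines}

The case $\kappa=1$ of the following theorem shows that Theorem~\ref{thm:main} is tight up to a constant factor.

\begin{theorem}\label{thm:manylower}
Let $\kappa\ge1$ be an integer. Suppose that an online policy on $\kappa m$ machines is $\rho$-competitive with respect to the optimum on $m$ machines, on instances with squared coefficients of variation at most $\Delta$. Then
\[
 \rho\ge\frac1{10}\min\bigl\{1+\Delta,\ \e^{m/27}\bigr\}^{1/(2\kappa)}.
\]
\end{theorem}
\begin{proof}
Let $L^*$ denote the minimum. A single job shows that $\rho\ge1$, so we may assume that $L^*>100$, and in particular that $m\ge3$. Let $L$ be the largest multiple of $4$ with $L\le L^*$. Every job has length $L$ with probability $1/L$ and length $0$ otherwise. Its mean is $1$, and its squared coefficient of variation is $L-1\le\Delta$. A \emph{batch} consists of $N\coloneqq\frac34mL$ jobs.

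Suppose that a batch is list scheduled on $m$ idle machines. A job that is preceded by $\bm X$ long jobs waits for $L\lfloor\bm X/m\rfloor$ time units. As $(4/3)^m\ge2$, we have $\lfloor\bm X/m\rfloor\le(4/3)^{\bm X-m}$. Moreover, $\E[(4/3)^{\bm X}]\le(1+\frac1{3L})^N\le\e^{m/4}$. Hence the expected waiting time is at most
\[
 L\cdot\e^{-m(\ln(4/3)-1/4)}\le L\cdot\e^{-m/27}\le1.
\]

Let $b\coloneqq2\kappa$ and $s\coloneqq L^{1/b}$, and let $W$ be large. For $i\in[b]$, batch~$i$ is released at time $s^{i-1}$, and its jobs have weight $W^i$. Instance $I_i$ consists of the first $i$ batches. An offline policy for $I_i$ can stay idle until time $s^{i-1}$, start batch~$i$ first, and then start the other jobs. So, as $W\to\infty$,
\[
 \OPT(I_i)\le W^iN(s^{i-1}+2)+O(W^{i-1})\le3W^iNs^{i-1}+O(W^{i-1}).
\]
Let $\bm U_i$ be the number of jobs of batch~$i$ that the online policy does not start before time~$s^i$. It has the same distribution on $I_i$ and on $I_b$, because the two instances agree before that time. On $I_i$ the policy pays at least $W^is^i\,\E[\bm U_i]$. Thus $\E[\bm U_i]\le3\rho N/s+O(1/W)$.

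Now consider $I_b$. All long jobs started before time $s^b=L$ are still running at time $L$, so there are at most $\kappa m$ of them. The length of a job is independent of its start time. Hence the expected number of jobs started before time $L$ is at most $\kappa mL=\frac23bN$. On the other hand, it is at least $\sum_i(N-\E[\bm U_i])\ge bN(1-3\rho/s)-O(1/W)$. Letting $W\to\infty$ gives $\rho\ge s/9$. The claim follows because $L\ge0.96L^*$.
\end{proof}

\subsection{A fixed number of machines}

For fixed $m$, the bound of Theorem~\ref{thm:manylower} is a constant. A different construction shows that the competitive ratio is nevertheless unbounded.

\begin{theorem}\label{thm:fixedlower}
For every $m\ge2$ there is a constant $c_m>0$ such that for all sufficiently large $\Delta$,
\[
 \rho(m,\Delta)\ge c_m\Bigl(\frac{\log\Delta}{\log\log\Delta}\Bigr)^{1/(m+1)}.
\]
\end{theorem}

The instance has many job lengths, each equally likely to cause a given expected delay. An offline policy protects itself by postponing all jobs of a type once one of them turns out long. For $m=2$, this scaling and this strategy appear in Hwang's lower bound for fixed lists~\cite{Hwa26}. We add an earlier batch that may leave one machine blocked for an \emph{unknown} length of time, and we show that every strategy fails in this case.

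Let $q\ge4m$ be an integer, and let $X_1,\dots,X_K$ be the $(m-1)$-element subsets of $[q]$, so that $K\le q^{m-1}$. Define
\[
 \varepsilon_a\coloneqq q^{-m(a+1)},\quad L_a\coloneqq\varepsilon_a^{-m}\quad(a=0,\dots,K),\qquad\gamma\coloneqq q^{-2/(m+1)},\quad r\coloneqq q^{m-2},\quad N\coloneqq qL_K.
\]
There are two kinds of jobs. Each job has length $0$ with the probability not specified below.
\begin{itemize}
 \item There are $N$ \emph{early} jobs with release date $0$ and weight $1$. Each has length $L_a$ with probability $\gamma\varepsilon_a/N$, for $a=0,\dots,K$.
 \item There are $N$ \emph{late} jobs with release date $r$ and weight $W$, namely $N/q$ jobs of each \emph{type} $s\in[q]$. A job of type $s$ has length $L_0$ with probability $\varepsilon_0/N$. For each $a\ge1$ with $s\in X_a$, it has length $L_a$ with probability $q\varepsilon_a/N$.
\end{itemize}
Instance $I_1$ consists of the early jobs, and $I_2$ consists of all jobs. The expected number of early jobs of length $L_a$ is $\gamma\varepsilon_a$, and that of late jobs is at most $m\varepsilon_a$. Also $\sum_{a'\ge a}\varepsilon_{a'}\le2\varepsilon_a$. So with probability at least $1-2(m+1)q^{-m}\ge\frac12$, no job is long. The following lemma is proved in Appendix~\ref{apx}.

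\begin{lemma}\label{lem:offline}
We have $\OPT(I_1)\le5Nr/(\gamma q)$ and $\OPT(I_2)\le6(2m)^m\,WNr+C$, where $C$ does not depend on $W$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:fixedlower}]
Consider an online policy that is $\rho$-competitive on these instances. We show that $\rho=\Omega_m(\gamma q)$, so we may assume that $\rho\le\gamma q/20$.

For fixed random bits of the policy, let $H$ be the set of early jobs that it starts before time~$r$ if no early job is long. This set is the same for $I_1$ and $I_2$. On $I_1$ the policy pays at least $\frac12r\,(N-\E[|H|])$. By Lemma~\ref{lem:offline}, this is at most $Nr/4$, and so $\E[|H|]\ge N/2$.

Now fix the random bits and consider $I_2$. No long job completes before time $L_0>r$. Hence the schedule before time $L_0$ depends only on which of the started jobs are long, and not on their lengths.

Choose $i\in H$ and a set $F$ of $m$ late jobs, and let exactly the jobs of $\{i\}\cup F$ be long. Then $i$ is started before time $r$. At most $m$ long jobs can start before time $L_0$, so the set $Q$ of jobs of $F$ that do so has at most $m-1$ elements. Pick $j\in F\setminus Q$. If exactly the jobs of $\{i\}\cup Q$ are long, the schedule before time $L_0$ is the same. In particular, all jobs of $\{i\}\cup Q$ start before time $L_0$, and $j$ does not.

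We associate with the triple $(i,Q,j)$ a realization $\omega$ in which exactly the jobs of $\{i\}\cup Q$ are long, such that
\begin{equation}\label{eq:triple}
 \Pr[\omega]\cdot\bm S_j(\omega)\ge\frac{\gamma q^{m-1}}{2N^m}\cdot N^{m-1-|Q|}.
\end{equation}
\begin{itemize}
 \item If $|Q|=m-1$, some set $X_a$ contains the types of all jobs of $Q$. Give all jobs of $\{i\}\cup Q$ length~$L_a$. They block all machines, so $\bm S_j(\omega)\ge L_a=\varepsilon_a^{-m}$. Moreover, $\Pr[\omega]\ge\frac12\cdot\frac{\gamma\varepsilon_a}N\bigl(\frac{q\varepsilon_a}N\bigr)^{m-1}$.
 \item If $|Q|\le m-2$, give all jobs of $\{i\}\cup Q$ length $L_0$. Then $\bm S_j(\omega)\ge L_0=\varepsilon_0^{-m}$ and $\Pr[\omega]\ge\frac\gamma2\bigl(\frac{\varepsilon_0}N\bigr)^{|Q|+1}$. Now \eqref{eq:triple} follows from $\varepsilon_0^{|Q|+1-m}\ge\varepsilon_0^{-1}\ge q^{m-1}$.
\end{itemize}
Different triples give different pairs $(\omega,j)$. Each triple arises from at most $N^{m-1-|Q|}$ pairs $(i,F)$, because $F\supseteq Q\cup\{j\}$. Hence the expected total start time of the late jobs is at least
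\[
 |H|\binom Nm\frac{\gamma q^{m-1}}{2N^m}\ge\frac{|H|\,\gamma q\,r}{2m^m}.
\]
Averaging over the random bits, the policy pays at least $WNr\,\gamma q/(4m^m)$ on $I_2$. Lemma~\ref{lem:offline} with $W\to\infty$ gives $\rho\ge\gamma q/(24m^m(2m)^m)$. Note that $\gamma q=(q^{m-1})^{1/(m+1)}$.

Finally, every job has $\bar p_j\ge\gamma\varepsilon_0L_0/N\ge1/N$ and $\E[\bm p_j^2]\le L_K\bar p_j$. Its squared coefficient of variation is therefore at most $NL_K\le q^{2m^2(q^{m-1}+1)+1}$. For the largest $q$ such that this bound does not exceed $\Delta$, we have $q^{m-1}=\Omega_m(\log\Delta/\log\log\Delta)$.
\end{proof}

\section{A refined policy for few machines}\label{sec:few}

We now show that the number of machines in Theorem~\ref{thm:manylower} has the right order of magnitude. The policy of this section uses the doubling framework of Hall, Schulz, Shmoys, and Wein~\cite{HSSW97}. It applies to all distributions with finite means, so $\Delta=\infty$ is allowed.

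Let $m\ge2$, and let $t_i\coloneqq2^{mi}$ for $i\in\mathbb Z$. At time $t_i$, the \emph{candidates} are all jobs with $r_j+\bar p_j\le t_i$, whether already admitted or not. The policy solves the following linear program, which has one variable $y_j\in[0,1]$ per candidate:
\[
 (\mathrm{LP}_i)\qquad\min\ \sum_jw_j(1-y_j)\quad\text{subject to}\quad\sum_jy_j\,\bar p_j(t_{i+\ell})\le45m\cdot2^{-\ell}\,t_{i+\ell}\quad(\ell=0,1,2,\dots).
\]
It then admits all candidates with $y_j\ge\frac12$ that have not been admitted before. The constraints with $2^\ell$ at least the number of candidates are redundant. Only the times $t_i$ at which some candidate is still waiting need to be considered, and their number is polynomial in the input size. So the policy is efficient, given the truncated means. It uses neither $n$ nor $\Delta$.

\begin{theorem}\label{thm:few}
For every $m\ge2$ this deterministic online policy has competitive ratio at most $2^{O(m)}\log(2+\min\{n,\Delta\})$.
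\end{theorem}

The constraints are justified by the next lemma, which is proved in Appendix~\ref{apx}.

\begin{lemma}\label{lem:profile}
Let $m\ge2$, let $\Pi$ be a scheduling policy, let $t>0$, and let $A\coloneqq\{j\mid\E[\bm C_j^\Pi]\le t\}$. Then $\E[\bm T_A(x)]\le45mx\,(t/x)^{1/m}$ for all $x\ge t$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Let $\Pi$ be any scheduling policy, and let $W(t)$ be the total weight of the jobs with $\E[\bm C_j^\Pi]>t$. All jobs with $\E[\bm C_j^\Pi]\le t_i$ are candidates at time $t_i$. By Lemma~\ref{lem:profile}, their indicator vector is feasible for $(\mathrm{LP}_i)$. A candidate with $a_j>t_i$ has $1-y_j>\frac12$. Hence the jobs with $a_j>t_i$, candidates or not, have total weight at most $2W(t_i)$. It follows that
\begin{equation}\label{eq:admission}
 \sum_jw_ja_j\le2\sum_{i\in\mathbb Z}(t_{i+1}-t_i)W(t_i)\le2^{m+1}\int_0^\infty W(t)\dif t=2^{m+1}\sum_jw_j\E[\bm C_j^\Pi].
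\end{equation}

Let $j$ be a job with $a_j=t\coloneqq t_i$, let $U$ be the set of jobs admitted up to and including time~$t$, and let $x\ge t$. For $i'\le i$, choose $\ell\ge0$ with $t_{i'+\ell}\le x<t_{i'+\ell+1}$. Since $\bar p_k(x)/x$ is non-increasing in~$x$, the jobs admitted at time $t_{i'}$ contribute at most $90m\cdot2^{-\ell}\le180m\,(t_{i'}/x)^{1/m}$ to $\E[\bm T_U(x)]/x$. Summing the geometric series over $i'\le i$ gives
\begin{equation}\label{eq:union}
 \E[\bm T_U(x)]\le360mx\,(t/x)^{1/m}.
\end{equation}
Every $k\in U$ has $\bar p_k\le t$, and so $\bar p_k\le(2+\Delta)\bar p_k(t)$ by Lemma~\ref{lem:trunc} if $\Delta$ is finite. Let $\Gamma\coloneqq\min\{n,2+\Delta\}$. Using \eqref{eq:union} at $x=t$, we get
\begin{equation}\label{eq:total}
 \E[\bm T_U(x)]\le\sum_{k\in U}\bar p_k\le360m\Gamma t.
\end{equation}

By \eqref{eq:busy}, $\bm S_j>t+x$ implies $\bm T_U(x)/x\ge m$. This quantity is a sum of independent random variables with values in $[0,1]$. By the Chernoff bound, such a sum with mean $\lambda$ is at least $m$ with probability at most $(\e\lambda/m)^m$. As $360\,\e<1000$, inequalities \eqref{eq:union} and \eqref{eq:total} give
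\[
 \Pr[\bm S_j>t+x]\le\min\bigl\{1000^m\,t/x,\ (1000\,\Gamma t/x)^m\bigr\}.
\]
We use the first bound for $t\le x\le(1000\,\Gamma)^2t$. Beyond that range we use the second, with the exponent lowered to~$2$. Together with $\bar p_j\le t$, this yields
\[
 \E[\bm C_j]\le\bigl(4+2\cdot1000^m\ln(1000\,\Gamma)\bigr)\cdot a_j.
\]
The theorem now follows from \eqref{eq:admission}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The lower bounds of Section~\ref{sec:lower} come only from the lack of knowledge about future jobs. They say nothing about efficient offline policies. In the other direction, the central queue in Theorem~\ref{thm:main} is essential, since policies with a fixed assignment of jobs to machines lose a factor $\Omega(\Delta)$~\cite{SSU16}.

Several questions remain. For fixed $m\ge2$, the exponent of $\log\Delta$ in the optimal ratio lies between $1/(m+1)$ and $1$, and we do not know its value. The constants in Theorems~\ref{thm:main} and~\ref{thm:manylower} are far apart, and for small $\Delta$ the guarantees of \cite{Sch08} are still better than ours. Finally, the instances of Theorem~\ref{thm:manylower} with $\kappa=1$ and $m=\lceil27\ln L\rceil$ have $n=O(L\log L)$ jobs. So no online policy is $o(\sqrt{n/\log n})$-competitive. Can this be matched, up to logarithmic factors, for arbitrary distributions and any number of machines?

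\begin{thebibliography}{99}\small
\bibitem{AHSU25} A.~Antoniadis, R.~Hoeksma, K.~Schewior, M.~Uetz, Stochastic scheduling with Bernoulli-type jobs through policy stratification, arXiv:2505.03349, 2025.
\bibitem{vASV26} M.~von Aspern, A.~S. Schulz, E.~Vairo, Via a new LP relaxation: Stronger performance guarantees for WSEPT, and an LP-based proof of Kawaguchi \& Kyan, arXiv:2611.30731, 2026.
\bibitem{DGV08} B.~C. Dean, M.~X. Goemans, J.~Vondr\'ak, Approximating the stochastic knapsack problem: The benefit of adaptivity, Math. Oper. Res. 33 (2008) 945--964.
\bibitem{EFMM19} F.~Eberle, F.~Fischer, J.~Matuschke, N.~Megow, On index policies for stochastic minsum scheduling, Oper. Res. Lett. 47 (2019) 213--218.
\bibitem{Goe97} M.~X. Goemans, Improved approximation algorithms for scheduling with release dates, in: Proc. SODA, 1997.
\bibitem{GMZ23} A.~Gupta, B.~Moseley, R.~Zhou, Minimizing completion times for stochastic jobs via batched free times, in: Proc. SODA, 2023.
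\bibitem{GMUX20} V.~Gupta, B.~Moseley, M.~Uetz, Q.~Xie, Greed works---online algorithms for unrelated machine stochastic scheduling, Math. Oper. Res. 45 (2020) 497--516; corrigendum in 46 (2021).
\bibitem{HSSW97} L.~A. Hall, A.~S. Schulz, D.~B. Shmoys, J.~Wein, Scheduling to minimize average completion time: Off-line and on-line approximation algorithms, Math. Oper. Res. 22 (1997) 513--544.
\bibitem{Hwa26} J.~Hwang, A QPTAS for stochastic scheduling of Bernoulli jobs, arXiv:2610.11481, 2026.
\bibitem{IMP15} S.~Im, B.~Moseley, K.~Pruhs, Stochastic scheduling of heavy-tailed jobs, in: Proc. STACS, 2015.
\bibitem{Jae23} S.~J\"ager, An improved greedy algorithm for stochastic online scheduling on unrelated machines, Discrete Optim. 47 (2023); arXiv:2208.06815.
\bibitem{JS18} S.~J\"ager, M.~Skutella, Generalizing the Kawaguchi--Kyan bound to stochastic parallel machine scheduling, in: Proc. STACS, 2018.
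\bibitem{MUV06} N.~Megow, M.~Uetz, T.~Vredeveld, Models and algorithms for stochastic online scheduling, Math. Oper. Res. 31 (2006) 513--525.
\bibitem{MRW84} R.~H. M\"ohring, F.~J. Radermacher, G.~Weiss, Stochastic scheduling problems I: General strategies, Z. Oper. Res. 28 (1984) 193--260.
\bibitem{MSU99} R.~H. M\"ohring, A.~S. Schulz, M.~Uetz, Approximation in stochastic scheduling: The power of LP-based priority policies, J. ACM 46 (1999) 924--942.
\bibitem{MPUZ26} B.~Moseley, K.~Pruhs, M.~Uetz, R.~Zhou, Minimizing completion times of stochastic jobs on parallel machines is hard, arXiv:2601.17425, 2026.
\bibitem{Sch08} A.~S. Schulz, Stochastic online scheduling revisited, in: Proc. COCOA, 2008.
\bibitem{SSU16} M.~Skutella, M.~Sviridenko, M.~Uetz, Unrelated machine scheduling with stochastic processing times, Math. Oper. Res. 41 (2016) 851--864.
\bibitem{SV02} L.~Stougie, A.~P.~A. Vestjens, Randomized algorithms for on-line scheduling problems: How low can't you go?, Oper. Res. Lett. 30 (2002) 89--96.
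\end{thebibliography}

\appendix
\section{Omitted proofs}\label{apx}

\begin{proof}[Proof of Lemma~\ref{lem:offline}]
Suppose that a policy begins at time $t$ with $m$ idle machines and from then on never leaves a machine idle while a job is unstarted. We first show that
\begin{equation}\label{eq:subsets}
 \bm S_j-t\le\sum_F\min_{i\in F}\bm p_i,
\end{equation}
where $F$ ranges over the sets of $m$ long jobs started before $j$. Among the jobs started before $j$, consider the $m-1$ longest. Some machine holds none of them, so $\bm S_j-t$ is at most the total length of the others (cf.~\cite{Hwa26}). Each other long job forms a set $F$ together with the $m-1$ longest, and it is a shortest job of this set. This proves \eqref{eq:subsets}.

We also use that, by independence, the expected number of $m$-element sets of jobs that all have a given property is at most $\lambda^m/m!$, where $\lambda$ is the expected number of jobs with this property.

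For $I_1$, use list scheduling from time $0$. The sets $F$ with minimum $L_a$ contribute at most $L_a(2\gamma\varepsilon_a)^m/m!\le2\gamma^m$ to the expectation of \eqref{eq:subsets}. Hence
\[
 \E[\bm S_j]\le2(K+1)\gamma^m\le4q^{m-1}\gamma^m=\frac{4r}{\gamma q}.
\]
Since $\bar p_j\le2\varepsilon_0L_K/N\le1/q\le r/(\gamma q)$, the first bound follows.

For $I_2$, stay idle until time $r$. In a first round, go through the late jobs in a fixed order, and start each job unless its type has already produced a long job. In a second round, start the skipped jobs. Finally, start the early jobs. Their expected cost $C$ is finite and does not depend on $W$.

Let $j$ be a late job of type $s$. We split the sets $F$ in \eqref{eq:subsets} into three classes.
\begin{itemize}
 \item The jobs of $F$ do not all have the same length. If the minimum is $L_a$, one job is longer than $L_a$ and the others have length at least $L_a$. In expectation these sets contribute at most $\sum_{a<K}L_a(2m\varepsilon_{a+1})(2m\varepsilon_a)^{m-1}=K(2m)^mq^{-m}\le(2m)^m$.
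 \item All jobs of $F$ have length $L_0$. These sets contribute at most $L_0\varepsilon_0^m=1$.
 \item All jobs of $F$ have the same length $L_a$ with $a\ge1$. For each $a$, these sets contribute at most $L_a(m\varepsilon_a)^m=m^m$. There are at most $q^{m-2}=r$ indices $a$ with $s\in X_a$, and they contribute at most $m^mr$ in total.

 Now let $s\notin X_a$. The types of the jobs of $F$ lie in $X_a$, so two of them coincide, and one job of $F$ belongs to the second round. So does $j$, which is started later. Hence some job of type $s$ is long. This event has probability at most $2\varepsilon_0$, and it is independent of the jobs whose types lie in $X_a$. These indices therefore contribute at most $2\varepsilon_0Km^m\le m^m$ in total.
\end{itemize}
Since $\bar p_j\le2\varepsilon_0qL_K/N\le1$ and $r\ge1$, we conclude that $\E[\bm C_j]\le r+1+(2m)^m(r+3)\le6(2m)^mr$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
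Inequality \eqref{eq:msu} with $h_j=y$ for all $j$ shows that $\E[\bm T_A(y)]\le m(2t+y)\le3my$ for $y\ge t$. Fix $y\ge t$, and let $u\coloneqq t/y$ and $\lambda(y)\coloneqq\sum_{j\in A}\Pr[\bm p_j>y]$. We claim that
\[
 \lambda(y)\le21m\,u^{1/m}.
\]
Let $\alpha\coloneqq7u^{1/m}$. If $\alpha>1$, the claim follows from $\lambda(y)\le\E[\bm T_A(y)]/y\le3m$. So let $\alpha\le1$, and suppose that the claim fails. Then $\lambda(y)>3m\alpha\ge2(m+1)\alpha$.

By Markov's inequality, $\Pr[\bm p_j>y]\le u\le\alpha$ for all $j\in A$. We can therefore greedily form $m+1$ disjoint subsets of $A$, in each of which these probabilities sum to a number in $[\alpha,2\alpha]$. Let $A'$ be their union. With probability at least $(1-\e^{-\alpha})^{m+1}\ge(\alpha/2)^{m+1}$, each subset contains a job longer than $y$. Then two of these jobs share a machine, and one of them starts after time $y$. Hence
\[
 y\,(\alpha/2)^{m+1}\le\E\Bigl[\sum_{j\in A'}\mathbf 1_{\{\bm p_j>y\}}\bm S_j^\Pi\Bigr]=\sum_{j\in A'}\Pr[\bm p_j>y]\,\E[\bm S_j^\Pi]\le2(m+1)\alpha t.
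\]
This says that $7^m\le2^{m+2}(m+1)$, which is false for all $m\ge2$. The claim is proved.

For $x\ge t$ we conclude that
\[
 \E[\bm T_A(x)]=\E[\bm T_A(t)]+\int_t^x\lambda(y)\dif y\le3mt+21m\cdot\frac m{m-1}\cdot x\Bigl(\frac tx\Bigr)^{1/m}\le45mx\Bigl(\frac tx\Bigr)^{1/m}.\qedhere
\]
\end{proof}

\end{document}
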